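\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defnotn}[thm]{Definition-Notation}
\newtheorem{hypothesis}[thm]{Standing Hypothesis}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wD}{\widetilde\Delta}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
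\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\indeg}{indeg}

\begin{document}

\title[Herzog's theorem and noncommutative simple singularities]
{Herzog's theorem and\\ noncommutative simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Herzog, a commutative Gorenstein singularity of finite Cohen-Macaulay type is a hypersurface. We determine what becomes of this theorem for noetherian AS-Gorenstein algebras. In dimension two we classify the algebras of finite Cohen-Macaulay type and attach to each a Dynkin diagram, possibly disconnected. We prove that the algebra is a hypersurface in an AS-regular algebra if and only if all components of its diagram have the same Coxeter number. The domains form three explicit families. In every dimension at least two, we construct an AS-Gorenstein domain of finite Cohen-Macaulay type that is not a hypersurface.
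\end{abstract}

\maketitle

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero. Graded algebras are connected unless we say otherwise, and their generators may have arbitrary positive degrees.

Two results describe the commutative Gorenstein singularities of finite Cohen-Macaulay (CM) type. Herzog \cite{He} proved that they are hypersurfaces. Buchweitz-Greuel-Schreyer \cite{BGS} and Kn\"orrer \cite{Kn} proved that the hypersurfaces which occur are the simple, or ADE, singularities. In dimension two these are the Kleinian singularities.

In the noncommutative setting, a \emph{hypersurface} is an algebra $A/(f)$, where $A$ is a noetherian Artin-Schelter (AS-) regular algebra and $f$ is a homogeneous normal regular element of positive degree. Chan, Kirkman, Walton and Zhang \cite{CKWZ1,CKWZ2} studied the fixed rings of quantum planes under semisimple Hopf actions with trivial homological determinant. They showed that these \emph{noncommutative Kleinian singularities} have finite CM type and, by computing each one, that they are hypersurfaces. Conner, Kirkman, Moore and Walton \cite{CKMW} proved a noncommutative Kn\"orrer periodicity theorem and used double branched covers to obtain more hypersurfaces of finite CM type; see also Mori-Ueyama \cite{MU}. Recently Chen, Li and Wu \cite{CLW} classified the isolated quadric surface singularities.

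These works start from a Hopf action or from a hypersurface, and they leave open the converse questions. Which AS-Gorenstein algebras have finite CM type, and must such an algebra be a hypersurface? We answer both questions in dimension two, and the second in every higher dimension.

\medskip

\noindent\textbf{Terminology for the rest of the Introduction.} A \emph{simple surface singularity} is a noetherian AS-Gorenstein algebra $B$ of dimension two and finite CM type. We rescale its grading so that the degrees occurring in $B$ have greatest common divisor $1$, and we write $\ell$ for its Gorenstein parameter. We do not assume that $B$ is a domain or satisfies a polynomial identity.

\medskip

Our starting point is a geometric description of these algebras. Below, $\tau$ is the Auslander-Reiten translation.

\begin{thm}[Theorem~\ref{thm:geom}]\label{introA}
The simple surface singularities are precisely the algebras $\bigoplus_{n\ge0}\Hom(E,s^nE)$, where $E$ is an indecomposable vector bundle on a domestic weighted projective line $\X$, and $s$ is an autoequivalence of $\coh\X$ with $s^\ell E\cong\tau^{-1}E$ for some $\ell\geq1$.
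\end{thm}

The $\tau$-orbits of indecomposable bundles on $\X$ are the vertices of a Euclidean diagram. Deleting the orbits of $E,sE,\dots,s^{\ell-1}E$ leaves a Dynkin diagram $\Delta(B)$, which describes the stable category of maximal Cohen-Macaulay $B$-modules. Our main result is the following form of Herzog's theorem.

\begin{thm}[Theorem~\ref{thm:herzog}]\label{introB}
A simple surface singularity $B$ is a hypersurface if and only if all connected components of $\Delta(B)$ have the same Coxeter number. If $\Delta(B)$ is nonempty and this number is $h$, then the defining equation has degree $h\ell$.
\end{thm}

The main difficulty is to produce the regular algebra, since no presentation of $B$ is given. We find a Hochschild class that induces $2$-periodicity on the stable category, and we integrate it to a deformation of $B$ whose parameter is a normal element. The total space of this deformation is the regular algebra.

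For domains the classification is explicit. For odd positive integers $p$ and $q$, put
$$B_{p,q}=\kk[z]\langle x,y\rangle/(x^2-z^p,\ y^2-z^q),\qquad \deg(x,y,z)=(p,q,2),$$
where $z$ is central.

\begin{thm}[Theorem~\ref{thm:domains}]\label{introC}
Up to isomorphism, the simple surface singularities that are domains are the following:
\begin{enumerate}
\item[\textnormal{(I)}] the Zhang twists, by a graded automorphism, of $\kk[u,v]$ or of a commutative Kleinian singularity, with any positive grading;
\item[\textnormal{(II)}] the dihedral fixed rings $\kk_{-1}[u,v]^{D_{2m}}$ of \cite{CKWZ1}, with $m\ge3$ odd;
\item[\textnormal{(III)}] the algebras $B_{p,q}$, with $p<q$ odd.
\end{enumerate}
All of them are hypersurfaces, except for the $B_{p,q}$ with $3\le p<q$.
\end{thm}

The algebra $B_{p,q}$ is an amalgamated product of two double branched covers. The same construction works in higher dimensions.

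\begin{thm}[Theorem~\ref{thm:counter}]\label{introD}
For every $d\ge2$ there is a noetherian AS-Gorenstein domain of dimension $d$ and finite CM type, finite over its center, that is neither a hypersurface nor a Zhang twist of a hypersurface.
\end{thm}

Theorem~\ref{introA} combines known tools. Its first step was proved for fully bounded algebras by J{\o}rgensen \cite{Jo}, following Auslander and Huneke-Leuschke \cite{HL}. The rest depends on \cite{AZ,GL,RV2}. Related classifications are those of Artin-Stafford \cite{ASt} for graded domains of quadratic growth and of Reiten-Van den Bergh \cite{RV1} for two-dimensional orders. The quadrics of \cite{CLW}, which were classified there through twisted preprojective algebras, are the cases $\ell=1$, $h=2$. Stable categories obtained by deleting $\tau$-orbits of bundles appear in \cite{KLM}. We do not classify the algebras of finite CM type in dimension greater than two. The domains in Theorem~\ref{introD} are not generated in degree one, although Example~\ref{ex:E7} gives a counterexample with zero divisors that is.

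\medskip

Section~\ref{sec:back} collects background material. Section~\ref{sec:geom} proves Theorem~\ref{introA} and the necessity of the condition on Coxeter numbers. Domains are treated in Section~\ref{sec:domains}, and the regular algebra is constructed in Section~\ref{sec:ambient}. Section~\ref{sec:amalgam}, which needs only Lemma~\ref{lem:period} from the earlier sections, contains the examples of Theorem~\ref{introD}.

\section{Background material}\label{sec:back}

We work with graded right modules, and $M(n)_i=M_{n+i}$. The symbols $\Hom$ and $\Ext$ refer to maps of degree zero, and $(-)^*$ is the graded vector space dual. The category of finitely generated graded $B$-modules is $\gr B$. Its quotient by the finite dimensional modules is $\qgr B$, with quotient functor $\pi$. We write $\Omega M$ for the minimal syzygy of $M$, and $\indeg M$ for the least degree in which $M$ is nonzero.

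\begin{defn}
A noetherian graded algebra $B$ is \emph{AS-Gorenstein} of dimension $d$ and parameter $\ell$ if, on both sides, it has injective dimension $d$ and $\Ext^i_B(\kk,B(j))$ is $\kk$ for $(i,j)=(d,-\ell)$ and zero otherwise. It is \emph{AS-regular} if it also has finite global and Gelfand-Kirillov dimensions. A module $M\in\gr B$ is \emph{maximal Cohen-Macaulay} (MCM) if $\Ext^i_B(M,B(j))=0$ for all $i>0$ and all $j$. The algebra has \emph{finite CM type} if there are finitely many indecomposable MCM modules up to isomorphism and shift.
\end{defn}

An AS-Gorenstein algebra satisfies the condition $\chi$ of \cite{AZ} and local duality. Its balanced dualizing complex is $\omega_B[d]$, where $\omega_B\cong B(-\ell)$ on each side, and its MCM modules are the modules of depth at least $d$; see \cite{VdB}. The stable category $\cT$ of MCM modules is triangulated with $[1]=\Omega^{-1}$. It is the quotient of $D^b(\gr B)$ by the perfect complexes, and $\Hom_\cT(X,Y[i])=\Ext_B^i(X,Y)$ for $i\geq1$ \cite{Bu}. A regular algebra $B=B[t]/(t)$ counts as a hypersurface.

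\begin{lemma}\label{lem:period}
Let $B$ be a hypersurface $A/(f)$, or a Zhang twist of one. Then for every non-free MCM module $M$ and every $i\geq1$,
$$\indeg\Omega^{i+2}M=\indeg\Omega^iM+\deg f.$$
\end{lemma}

\begin{proof}
Zhang twisting gives an equivalence of graded module categories that preserves Hilbert series and free modules \cite{Zh}, so we may take $B=A/(f)$. We may also discard the free summands of $M$. The minimal resolution of $M$ then comes from a twisted matrix factorization of $f$ \cite{CCKM}; see \cite[Theorem~1.2]{CKMW}. Hence $\Omega^{i+2}M$ is obtained from $\Omega^iM(-\deg f)$ by twisting with an automorphism.
\end{proof}

Next we turn to curves. By a \emph{weighted projective curve} $\X$ we mean a sheaf of hereditary orders on a smooth connected projective curve $Y$, up to Morita equivalence. When $Y=\mathbb P^1$ this is a \emph{weighted projective line}. We use the following facts from \cite{GL,LM,LR,RV2}.

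\begin{enumerate}
\item[(W1)] Every object of $\coh\X$ is the direct sum of a vector bundle and an object of finite length, and every bundle is filtered by line bundles. There are additive functions $\rk$ and $\deg$, and a simple object of $\tau$-period $p$ has degree $1/p$. Nonzero maps of line bundles are injective. The group $\operatorname{Pic}Y$ acts freely on the isomorphism classes of line bundles.
\item[(W2)] Serre duality $\Ext^1(X,X')\cong\Hom(X',\tau X)^*$ holds with $\tau=-\otimes\omega$. Every simple object is $\tau$-periodic, and some member of its $\tau$-orbit is a quotient of any given nonzero bundle.
\item[(W3)] On a weighted projective line, every autoequivalence is isomorphic to $L\otimes\sigma^*(-)$. Here $L$ is a line bundle and $\sigma$ is an automorphism of $\mathbb P^1$ preserving the weights.
\item[(W4)] A weighted projective line is \emph{domestic} if $\deg\omega<0$. This holds if and only if its indecomposable bundles have bounded rank. In that case the indecomposable bundles are stable and form the mesh category of $\Z\widetilde Q$, where $\widetilde Q$ is an acyclic quiver whose underlying graph $\wD$ is Euclidean. The rank function is the minimal positive null root of $\wD$. The type is $\widetilde A$ exactly when there are at most two weighted points; otherwise $\wD$ is a tree.
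\end{enumerate}

An autoequivalence $s$ of $\coh\X$ preserves ranks, and preserves the degrees of objects of finite length. So there is a rational number $\delta(s)$ with $\deg sX=\deg X+\delta(s)\rk X$ for all $X$. Filtering by line bundles shows that, for bundles $X$ and $X'$,
\begin{equation}\label{eq:slope}
\delta(s)>0\quad\Longrightarrow\quad\Hom(X,s^{-n}X')=0\ \text{ for } n\gg0 .
\end{equation}

We end this section with mesh categories of trees.

\begin{notn}[$\Z\Gamma$, level, $\nu$]\label{not:mesh}
Let $\Gamma$ be a tree whose vertices are properly colored by $\Z/2$. The translation quiver $\Z\Gamma$ has vertices $(v,i)$ with $i\in\Z$ congruent to the color of $v$. It has an arrow $(v,i)\to(w,i+1)$ whenever $v$ and $w$ are adjacent, and $\tau(v,i)=(v,i-2)$. We call $i$ the \emph{level}. The mesh category $\kk(\Z\Gamma)$ is defined by the relations that the paths of length two from $\tau X$ to $X$ sum to zero. The group $\Aut(\Z\Gamma)$ of automorphisms of the translation quiver consists of maps $(v,i)\mapsto(gv,i+j)$ with $g\in\Aut\Gamma$. It acts on $\kk(\Z\Gamma)$ by permuting arrows, and we call the resulting functors \emph{strict}.

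Suppose $\Gamma$ is Dynkin with Coxeter number $h$. Over any field, the mesh category is the category of indecomposables in the derived category of a quiver of type $\Gamma$ \cite[I.5.6]{Ha}. Its Serre functor acts on vertices by a central element $\nu\in\Aut(\Z\Gamma)$, which raises levels by $h-2$ and satisfies $\nu^2=\tau^{2-h}$; see \cite{MY}.
\end{notn}

The next lemma is the familiar simple connectedness of $\Z\Gamma$.

\begin{lemma}\label{lem:strict}
Let $\Gamma$ be a tree with at least two vertices. Over any field, every linear autoequivalence of the mesh category of $\Z\Gamma$ is isomorphic to a strict one.
\end{lemma}

\begin{proof}
An autoequivalence preserves arrows up to scalars, and it preserves meshes. After composing with a strict functor, we may assume that it fixes all objects and multiplies each arrow $a$ by a scalar $c_a$. The product $c_ac_b$ is the same for all paths $ab$ in a given mesh. The vertices of levels $0$ and $1$ span a tree, so by rescaling these objects we can make $c_a=1$ for the arrows between them. All arrows ending at a given vertex of level $2$ then have the same scalar, which can be made $1$ by rescaling that vertex. Continue one level at a time in both directions.
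\end{proof}

\section{Simple surface singularities and weighted projective lines}\label{sec:geom}

In this section we describe simple surface singularities geometrically and compute their stable categories. The grading is normalized as in the Introduction.

\begin{defnotn}[$B(\X,E,s)$]
A triple $(\X,E,s)$ is \emph{admissible} with parameter $\ell\geq 1$ if $\X$ is a domestic weighted projective line, $E$ is an indecomposable bundle, and $s$ is an autoequivalence of $\coh\X$ with $s^\ell E\cong\tau^{-1}E$. We put
$$B(\X,E,s)=\bigoplus_{n\ge0}\Hom(E,s^nE),\qquad b\cdot b'=s^{\deg b'}(b)\circ b',$$
and $\Gamma_*X=\bigoplus_{n\in\Z}\Hom(s^{-n}E,X)$ for $X\in\coh\X$.
\end{defnotn}

\begin{lemma}\label{lem:hered}
If $B$ is a simple surface singularity, then $\qgr B$ is hereditary.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the indecomposable MCM modules with $\indeg X_i=0$, and choose $c$ so that they are generated in degrees at most $c$. Consider an extension $0\to X_j(m)\to Z\to X_i\to0$ with $m>2c$. The minimal generators of the MCM module $Z$ have degrees in $[-m,c-m]\cup[0,c]$. Those of an indecomposable summand lie in an interval of length $c$. So $Z=Z'\oplus Z''$, with $Z'$ generated in negative degrees and $Z''$ in nonnegative degrees. The maps $Z'\to X_i$ and $X_j(m)\to Z''$ vanish for degree reasons. Thus $Z'=X_j(m)$ and the extension splits. Passing to syzygies, we obtain
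\begin{equation}\label{eq:isolated}
\Ext^i_B(X,X'(m))=0\quad\text{for MCM modules } X,X',\ \ i\ge1,\ \ m\gg0 .
\end{equation}

Now let $M,N\in\gr B$ and $i\geq2$. By \cite[Proposition~7.2]{AZ},
$$\Ext^i(\pi M,\pi N)=\varinjlim_n\Ext^i_B(M_{\ge n},N).$$
This vanishes when $N$ is free, by local duality, because $M_{\geq n}$ has no finite dimensional submodule for $n\gg0$. For general $N$ it follows that
$$\Ext^i(\pi M,\pi N)\cong\Ext^{i+2}(\pi M,\pi\Omega^2N)\cong\varinjlim_n\Ext^i_B(\Omega^2(M_{\ge n}),\Omega^2N).$$
Both second syzygies are MCM, and $\Omega^2(M_{\geq n})$ is a sum of modules $X_j(-m)$ with $m\geq n$. The limit is therefore zero by \eqref{eq:isolated}.
\end{proof}

\begin{thm}\label{thm:geom}
An algebra $B$ is a simple surface singularity with parameter $\ell$ if and only if $B\cong B(\X,E,s)$ for an admissible triple with parameter $\ell$. In this case $(\coh\X,E,s)\simeq(\qgr B,\pi B,(1))$, and $\Gamma_*$ is an equivalence from vector bundles to MCM modules.
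\end{thm}

\begin{proof}
\emph{Step 1.} Suppose that $B$ is AS-Gorenstein of dimension two and that $(\qgr B,\pi B,(1))=(\coh\X,E,s)$ for a weighted projective curve $\X$. Since $B$ has depth two, $B=\Gamma_*E$. In particular $\End E=\kk$, so $E$ is indecomposable. The objects $s^{-n}E$ with $n\geq0$ generate $\coh\X$, so $E$ is not of finite length and hence is a bundle.

Choose a line bundle $L$ such that $E$ has no nonzero map to any line bundle of degree at most $\deg L$. As $\Hom(E,s^nL)\ne0$ for some $n\geq0$, we get $\delta(s)>0$.

An MCM module $M$ embeds in a free module and has depth two. So $\pi M$ is a bundle and $M=\Gamma_*\pi M$. Conversely, if $X$ is a bundle, then $\Gamma_*X$ is bounded below by \eqref{eq:slope}. It is finitely generated by the condition $\chi$, and it has depth at least two. Thus $\Gamma_*$ identifies bundles with MCM modules.

\smallskip
\emph{Step 2.} Let $B$ be a simple surface singularity. The category $\qgr B$ is noetherian, Ext-finite, and hereditary by Lemma~\ref{lem:hered}. It is connected, because the indecomposable objects $\pi B(n)$ generate it and are linked by nonzero maps, thanks to our normalization of the grading.

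Since $B$ has a balanced dualizing complex and $\qgr B$ has finite global dimension, $D^b(\qgr B)$ is saturated \cite[\S4.3]{BV} and has Serre functor $-\otimes\omega_B[1]$ \cite[Appendix~A]{DV}. In particular $\qgr B$ has no nonzero projectives. By \cite[Theorem~C]{RV2}, a saturated connected noetherian Ext-finite hereditary category is either the module category of a finite dimensional algebra or $\coh\X$ for a weighted projective curve. So Step~1 applies, and $\tau E\cong s^{-\ell}E$.

The indecomposable bundles lie in finitely many $s$-orbits. Since $\delta(s)>0$, there are finitely many line bundles of each degree, and so $Y=\mathbb P^1$ by (W1). The ranks of indecomposable bundles are bounded, so $\X$ is domestic by (W4). Finally $\ell\,\delta(s)=-\deg\omega>0$, which gives $\ell\geq1$.

\smallskip
\emph{Step 3.} Let $(\X,E,s)$ be admissible and put $B=B(\X,E,s)$. Then $\delta(s)>0$. As $E$ is stable, $B$ is connected and $B=\Gamma_*E$.

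We check that $(E,s)$ is ample in the sense of \cite{AZ}. By Serre duality and \eqref{eq:slope}, $\Ext^1(s^{-n}E,X)=0$ for every $X$ and $n\gg0$. Let $X'\subseteq X$ be the sum of the images of all maps $s^{-n}E\to X$ with $n\geq1$. If $X'\neq X$, then $X/X'$ has a simple quotient $S$. By (W2), there are nonzero maps from $s^{-n\ell}E\cong\tau^nE$ to $S$ for arbitrarily large $n$. For $n\gg0$ these lift to $X$, a contradiction. So $(E,s)$ is ample.

By \cite[Theorems~4.5 and~7.4]{AZ}, $B$ is right noetherian, satisfies $\chi$, and has $\qgr B\simeq\coh\X$. Its local cohomological dimension is two, $H^0_\fm(B)=H^1_\fm(B)=0$, and as right modules
$$H^2_\fm(B)=\bigoplus_n\Ext^1(s^{-n}E,E)\cong\bigoplus_n\Hom(s^\ell E,s^{-n}E)^*\cong B^*(\ell).$$
By (W3), dualizing bundles shows that $B^{\rm op}$ is the algebra of an admissible triple with bundle $E^\vee$ and the same parameter. So the same statements hold on the left. By \cite[Corollary~4.8, Theorem~6.3]{VdB}, $H^2_\fm(B)^*[2]$ is a balanced dualizing complex for $B$. It is $B(-\ell)[2]$ on each side, so $B$ is AS-Gorenstein of dimension two and parameter $\ell$. Its grading is normalized because $\qgr B$ is connected.

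By (W4), there are finitely many indecomposable bundles with slope in any bounded interval. Hence there are finitely many $s$-orbits of them, and $B$ has finite CM type by Step~1.
\end{proof}

From now on we identify bundles with MCM modules. The indecomposable free modules are the $s^nE$. Since $\tau s^nE\cong s^{n-\ell}E$, they make up exactly $\ell$ of the $\tau$-orbits, and
\begin{equation}\label{eq:indeg}
\indeg\tau X=\indeg X+\ell .
\end{equation}

\begin{defn}[$\Delta(B)$]
Let $\Delta(B)$ be the Dynkin diagram obtained from $\wD$ by deleting these $\ell$ vertices. We denote its connected components by $\Delta_c$ and their Coxeter numbers by $h_c$.
\end{defn}

Let $t_X:\Ext^1_\X(X,\tau X)\to\kk$ be the trace maps of Serre duality on $\X$.

\begin{prop}\label{prop:stable}
The stable category is a product $\cT=\prod_c\cT_c$, where the indecomposables of $\cT_c$ form the mesh category of $\Z\Delta_c$. The maps $t_X$ make $\tau[1]$ a Serre functor on $\cT$. For indecomposable $X\in\cT_c$,
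$$X[1]\cong\tau^{-1}\nu X\qquad\text{and}\qquad X[2]\cong\tau^{-h_c}X .$$
\end{prop}

\begin{proof}
The first claim follows from (W4) by factoring out the free modules.

Let $X$ be indecomposable and not free. Every map $s^nE\to X$ lifts to the middle term of the almost split sequence of bundles ending at $X$. So this sequence is exact as a sequence of modules, and it yields an Auslander-Reiten triangle in $\cT$. The group $\Ext^1_B(X,\tau X)$ embeds in the one-dimensional space $\Ext^1_\X(X,\tau X)$, so the two are equal, and $t_X$ is nonzero on the class of this triangle. By the proof of \cite[Proposition~I.2.3]{RV2}, the pairings
$$\Hom_\cT(X,X')\times\Hom_\cT(X',\tau X[1])\to\kk$$
defined by $t_X$ are nondegenerate. They inherit naturality from $\coh\X$. Uniqueness of Serre functors gives $\tau X[1]\cong\nu X$, and the last formula follows from $\nu^2=\tau^{2-h_c}$.
\end{proof}

\begin{cor}\label{cor:necessary}
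If $B$ is a hypersurface $A/(f)$, or a Zhang twist of one, then $\deg f=h_c\ell$ for every component $\Delta_c$.
\end{cor}

\begin{proof}
For indecomposable $X\in\cT_c$ we have $\Omega^2X\cong\tau^{h_c}X$. Compare \eqref{eq:indeg} with Lemma~\ref{lem:period}.
\end{proof}

Suppose that $\wD$ is a tree. By Lemma~\ref{lem:strict} we may take $s$ to be strict, say $s(v,i)=(gv,i+j)$, and then $j\ell=2$. This leaves two possibilities:
\begin{enumerate}
\item[(T1)] $\ell=1$, and $g$ fixes the vertex of $E$;
\item[(T2)] $\ell=2$, and $g$ interchanges the two colors while $g^2$ fixes the vertex of $E$.
\end{enumerate}
In case (T2), $g$ has no fixed vertex. Hence $\wD=\widetilde D_n$ with $n\geq5$ odd, and $g$ interchanges its two ends.

\section{The classification of domains}\label{sec:domains}

We now prove Theorem~\ref{introC}. This also settles Herzog's problem in type $\widetilde A$, where every indecomposable bundle has rank one.

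\begin{thm}\label{thm:domains}
The algebra $B=B(\X,E,s)$ is a domain if and only if $\rk E=1$. The domains that occur are those in families \textnormal{(I)}, \textnormal{(II)} and \textnormal{(III)} of Theorem~\ref{introC}. We have $\Delta(B_{p,q})=A_{p-1}\sqcup A_{q-1}$, where $A_0$ is empty. The $B_{p,q}$ with $3\leq p<q$ are not hypersurfaces, and all other algebras in the three families are.
\end{thm}

\begin{proof}
If $\rk E=1$, then $B$ is a domain by (W1). If $\rk E\geq2$, then $E$ has two nonzero subobjects with zero intersection. So $B$ has two such right ideals, which is impossible in a noetherian domain.

Assume $\rk E=1$. After tensoring with $E^{-1}$ we may take $E=\cO$. Write $s=L\otimes\sigma^*(-)$, so that admissibility reads
\begin{equation}\label{eq:adm}
L\otimes\sigma^*L\otimes\cdots\otimes(\sigma^*)^{\ell-1}L\cong\omega^{-1}.
\end{equation}

\emph{Case 1: $\sigma^*L\cong L$.} The triple $(\X,\cO,L\otimes-)$ is admissible. So $R=\bigoplus_nH^0(L^n)$ is a commutative Gorenstein algebra of dimension two and finite CM type. It is therefore a polynomial ring or a Kleinian singularity \cite{AR,BGS,He}. An isomorphism $\sigma^*L\cong L$ defines a graded automorphism $\phi$ of $R$, and $B$ is the Zhang twist $R^\phi$. Conversely, every such twist is a domain and a simple surface singularity \cite{Zh}.

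If $R$ is regular, so is $B$. Otherwise take a minimal graded presentation $R=\kk[x,y,z]/(f)$. Then $\phi$ lifts to a graded automorphism of $\kk[x,y,z]$, which must preserve $\kk f$. The corresponding twist $A$ of the polynomial ring is a noetherian AS-regular domain \cite{Zh}. The element $f$ is normal in $A$, and $B=A/(f)$.

If $\ell=1$ we are in Case~1 by \eqref{eq:adm}. So we may assume from now on that $\ell\geq2$.

\smallskip
\emph{Case 2: $\wD$ is a tree and $\ell\geq2$.} We are in case (T2), and $E$ is a leaf of $\widetilde D_n$. As $g^2$ fixes a leaf, $g$ is an involution. All such pairs $(E,s)$ are conjugate under $\Aut(\Z\widetilde D_n)$, so there is at most one algebra for each odd $n\geq5$. Its diagram is $A_{n-1}$.

For odd $m\geq3$, the fixed ring $B'=\kk_{-1}[u,v]^{D_{2m}}$ is a domain of finite CM type. It is a hypersurface with generators of degrees $m,4,m+2$ and an equation of degree $2m+4$, and its parameter is $2$; see \cite[\S6.2]{CKMW} and \cite{CKWZ1,CKWZ2}. In type $\widetilde A$ we have $B_\ell=H^0(\omega^{-1})\neq0$, whereas $B'_2=0$. So $B'$ belongs to the present case, and Corollary~\ref{cor:necessary} gives $n=m+2$. Thus Case~2 is family (II).

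\smallskip
\emph{Case 3: $\wD$ has type $\widetilde A$ and $\sigma^*L\not\cong L$.} Since $\sigma$ acts nontrivially on line bundles, $\X$ has two points of the same weight $m\geq2$, which $\sigma$ interchanges. The coordinate ring of $\X$ is $S=\kk[x_1,x_2]$, graded by
$$\operatorname{Pic}\X=\langle\vec x_1,\vec x_2\mid m\vec x_1=m\vec x_2\rangle,$$
and $\omega^{-1}=\cO(\vec x_1+\vec x_2)$. After a change of coordinates, $\sigma$ interchanges $x_1$ and $x_2$.

Write $L=\cO(a\vec x_1+b\vec x_2)$. Then \eqref{eq:adm} gives $\ell(a+b)=2$, so $\ell=2$ and $b=1-a$. We may take $1\leq a\leq m$. Put $p=2a-1$ and $q=2m-p$. Every such choice is admissible, and $\sigma^*L\cong L$ exactly when $p=q$.

The algebra $B$ has as a basis the monomials $x_1^ix_2^j$ with $i-j\equiv0$ or $p\pmod{2m}$. The degree of this monomial is $i+j$, and the product is $r\cdot r'=\sigma^{\deg r'}(r)\,r'$. Put $x=x_1^p$, $y=x_2^q$ and $z=x_1x_2$. Then $z$ is central, and
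$$x\cdot x=z^p,\qquad y\cdot y=z^q,\qquad y\cdot x=x_1^{2m},\qquad x\cdot y=x_2^{2m}.$$
The algebra $B_{p,q}$ is spanned by the products of powers of $z$ with alternating words in $x$ and $y$. These products map bijectively onto the monomial basis of $B$. So $B\cong B_{p,q}$, and by symmetry we may assume $p<q$.

The $\tau$-orbit of $\cO(i\vec x_1+j\vec x_2)$ is determined by $i-j\in\Z/2m$, and $\wD$ is the cycle on these residues. The deleted vertices are $0$ and $p$, so $\Delta(B)=A_{p-1}\sqcup A_{q-1}$. If $p\geq3$, there are two components, with Coxeter numbers $p\ne q$. Then $B$ is not a hypersurface, by Corollary~\ref{cor:necessary}. If $p=1$, then $B$ is the quotient of the down-up algebra
$$\kk\langle x,y\rangle/([x^2,y],[x,y^2])$$
by the central element $y^2-x^{2q}$. This down-up algebra is a noetherian AS-regular domain \cite{KMP}.
\end{proof}

The algebra $B_{1,3}$ is case (\texttt{c}) in \cite[Table~1]{CKMW}. The $B_{p,q}$ with $3\leq p<q$ cannot be fixed rings of the kind studied in \cite{CKWZ1}, because those are hypersurfaces.

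\section{Construction of the regular algebra}\label{sec:ambient}

This section is devoted to the main result.

\begin{thm}\label{thm:herzog}
For a simple surface singularity $B$ the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $B$ is a hypersurface;
\item[\textnormal{(b)}] $B$ is a Zhang twist of a hypersurface;
\item[\textnormal{(c)}] all components of $\Delta(B)$ have the same Coxeter number.
\end{enumerate}
If $\Delta(B)$ is nonempty with common Coxeter number $h$, then the defining equation has degree $h\ell$.
\end{thm}

Clearly (a) implies (b). Corollary~\ref{cor:necessary} shows that (b) implies (c), and it gives the degree. In type $\widetilde A$, (c) implies (a) by Theorem~\ref{thm:domains}. It remains to prove (a) under the following assumptions.

\begin{hypothesis}[$h$, $D$, $F$]
The diagram $\wD$ is a tree, and all components of $\Delta(B)$ have Coxeter number $h$. We identify the category $\cC$ of indecomposable bundles with $\kk(\Z\wD)$. By Lemma~\ref{lem:strict}, we take both $s$ and $\tau$ to be strict, so that they commute. Put $D=h\ell$ and $F=\tau^h$.
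\end{hypothesis}

By Proposition~\ref{prop:stable}, $FX[2]\cong X$ for every indecomposable $X\in\cT$, and $[1]$ raises levels by $h$.

\begin{notn}[$\cP$, $X^\dagger$, $N_n$, $\eta_X$]
Let $\cP\subset\cC$ be the full subcategory on the vertices $s^nE$. Graded $B$-modules are the same as $\cP$-modules, and graded $B$-bimodules are the same as $s$-equivariant $\cP$-bimodules. A vertex $X$ gives the right MCM module $\cC(-,X)|_\cP$, again written $X$, and its dual, the left MCM module $X^\dagger=\cC(X,-)|_\cP$.

For $n\geq1$, let $N_n$ be the $\cP$-bimodule $\cC(-,F^n-)|_\cP$, so that $X\otimes_\cP N_n=F^nX$. A class $\eta$ in the Hochschild cohomology group $V=\HH^2(\cP,N_1)$ induces maps $\eta_X:X\to FX[2]$ on $D^b(\gr B)$. These are natural in $X$ and commute with $[1]$. They therefore commute with Yoneda products and descend to $\cT$.
\end{notn}

Let $\Sigma$ be the copy of $\wD$ in $\Z\wD$ formed by the vertices of levels $0$ and $1$. We first show that the Hochschild cohomology can be computed on $\Sigma$.

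\begin{lemma}\label{lem:HH}
We have $\HH^i(\cP,N_n)=0$ for $i<2n$. Moreover $V=\bigoplus_cV_c$, where $V_c$ is one-dimensional. If $0\neq\eta\in V_c$ and $X\in\Sigma$ is not free, then $\eta_X$ is invertible in $\cT$ for $X\in\cT_c$, and zero otherwise.
\end{lemma}

\begin{proof}
The diagonal bimodule of $\cC$ has the usual projective resolution, with one generator $[X]$ for each vertex, one generator $[a]$ for each arrow, and one generator $r_X$ for each mesh. The differential is
$$d[a]=a[X]-[Y]a\quad\text{for } a:X\to Y,\qquad dr_X=\sum_{\tau X\xrightarrow{b}Y\xrightarrow{a}X}(a[b]+[a]b).$$
(It is exact because tensoring it with a simple module gives the resolution provided by an almost split sequence.) Restriction to $\cP$ gives a resolution
$$K:\qquad\bigoplus_XX^\dagger\otimes\tau X\longrightarrow\bigoplus_{a:X\to Y}Y^\dagger\otimes X\longrightarrow\bigoplus_XX^\dagger\otimes X$$
of the diagonal bimodule of $\cP$. Since $Y^\dagger$ is MCM with dual $Y$, adjunction gives
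\begin{equation}\label{eq:adj}
\RHom_{\cP^e}(Y^\dagger\otimes M,N_n)\cong\RHom_B(M,F^nY)
\end{equation}
for every right module $M$. There is a symmetric formula for left modules.

Let $K_j\subset K$ be the subcomplex given by the vertices, arrows and meshes contained in levels $-j,\dots,j+1$. For $j\geq1$, the quotient $K_j/K_{j-1}$ is the direct sum of the complexes
\begin{align*}
&X^\dagger\otimes\Big(\tau X\to\bigoplus_{Y\to X}Y\to X\Big)&&\text{for $X$ of level } j+1,\\
&\Big((\tau^{-1}X)^\dagger\to\bigoplus_{X\to Y}Y^\dagger\to X^\dagger\Big)\otimes X&&\text{for $X$ of level } {-j}.
\end{align*}
By the almost split property, the complex in parentheses is acyclic if $X\notin\cP$. If $X\in\cP$, it is quasi-isomorphic to the simple top of $X$, respectively of $X^\dagger$. In that case \eqref{eq:adj} or its symmetric version shows that $\RHom_{\cP^e}(-,N_n)$ sends the summand to $\RHom(\kk,B(-nD))$, computed over $B$ or $B^{\rm op}$. This is zero, because $nD>\ell$.

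It follows that $\RHom_{\cP^e}(K_j/K_0,N_n)=0$ for all $j$, and hence that $\RHom_{\cP^e}(K/K_0,N_n)=0$. The complex $K_0$ has two terms, so \eqref{eq:adj} yields an exact sequence
$$\bigoplus_a\Ext^{i-1}_B(X,F^nY)\to\HH^i(\cP,N_n)\to\bigoplus_{X\in\Sigma}\Ext^i_B(X,F^nX)\to\bigoplus_a\Ext^i_B(X,F^nY),$$
where $a:X\to Y$ runs over the arrows of $\Sigma$. The middle map is $\eta\mapsto(\eta_X)$, and the last map has components $F^n(a)\eta_X-\eta_Ya$.

Let $X,Y\in\Sigma$. Then $\Hom_B(X,F^nY)=0$, because $F^nY$ has negative level. For $i\geq1$, the group $\Ext^i_B(X,F^nY)$ vanishes if $X$ or $Y$ is free. Otherwise it is $\Hom_\cT(X,Y[i-2n])$. If $i<2n$, then $Y[i-2n]$ has level at most $1-h<0$, so this group is zero too. This proves the first assertion.

For $n=1$ and $i=2$, the sequence identifies $V$ with the families $\eta_X\in\Hom_\cT(X,FX[2])\cong\kk$, indexed by the non-free $X\in\Sigma$, that commute with the arrows between these vertices. These arrows are nonzero in $\cT$ and form the forest $\Delta(B)$. So there is one line of solutions for each component, as claimed.
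\end{proof}

The functor $s$ acts on $V$, and $(s\eta)_{sX}=s(\eta_X)$. To descend from $\cP$ to $B$ we need an eigenvector with a nonzero entry in every $V_c$. When $s$ has several orbits on the components, this is a real constraint.

\begin{lemma}\label{lem:eigen}
There is an eigenvector $\eta\in V$ of $s$ such that $\eta_X$ is invertible in $\cT$ for all $X$.
\end{lemma}

\begin{proof}
Suppose first that $h=2$. Each $\Delta_c$ is then a point, and the indecomposables of $\cT_c$ form one $\tau$-orbit. For non-free $X$, let $\xi_X\in\Ext^1_B(X,\tau X)$ be the class of the mesh ending at $X$. The middle term of this mesh is free, so $\xi_X$ is invertible in $\cT$. By strictness, $s(\xi_X)=\xi_{sX}$ and $\tau(\xi_X)=\xi_{\tau X}$.

For $\eta\in V$, write $\eta_X=a_X\,\xi_{\tau X}\xi_X$ with $a_X\in\kk$. The identity $F(\xi_X)\eta_X=\eta_{\tau X}\xi_X$ gives $a_X=a_{\tau X}$. By Lemma~\ref{lem:HH}, there is a unique $\eta$ with $a_X=1$ for all $X$, and it is fixed by $s$.

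Now let $h\geq3$. The vertices of $\Z\Delta_c$ are connected by arrows that are nonzero in $\cT$. So a natural transformation ${\rm id}\to F[2]$ on $\cT_c$ is zero or invertible, and it is determined by its value at one vertex. By Lemma~\ref{lem:HH}, $V_c$ is identified with the space of these transformations. We compute the action of $s$ by writing a generator of $V_c$ as a square.

The maps $t_{sX}\circ s$ are a second family of Serre traces for $\tau$ on $\cC$. Since $\cC$ is connected and $\End X=\kk$ for each vertex, there is one scalar $\kappa\neq0$ such that
\begin{equation}\label{eq:kappa}
t_{sX}\circ s=\kappa\,t_X\qquad\text{for all } X\in\cC .
\end{equation}

Fix a component $c$. By Lemma~\ref{lem:strict} over $\Q$, the strict functor $\nu$ is a Serre functor on $\Q(\Z\Delta_c)$. Its traces $\tr_X:\Hom(X,\nu X)\to\Q$ are unique up to a common scalar. Hence there is a character $\varepsilon:\Aut(\Z\Delta_c)\to\Q^\times$ with $\tr_{GX}\circ\,G=\varepsilon(G)\tr_X$. Naturality of the traces says that $\tr_X(qp)=\tr_Y(\nu(p)q)$ for $p:X\to Y$ and $q:Y\to\nu X$. Taking $Y=\nu X$ and $q={\rm id}$ shows that $\varepsilon(\nu)=1$. As $h\geq3$, the subgroup generated by $\nu$ has finite index in $\Aut(\Z\Delta_c)$. So the values of $\varepsilon$ are rational roots of unity, that is, $\pm1$.

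Extend scalars to $\kk$. Both $\nu$ and $\tau[1]$ are Serre functors on $\cT_c$, so there is a natural isomorphism $\zeta_X:\nu X\to\tau X[1]$ determined by $t_X(\zeta_X\,p)=\tr_X(p)$. Put $Z=\tau^{h-2}X$, so that $\nu^2Z=X$. The Yoneda products
$$\eta^c_X=\zeta_{\tau Z}\,\zeta_{\nu Z}:\ X\longrightarrow\tau^2Z[2]=FX[2]$$
are natural in $X$, and so they define a generator $\eta^c$ of $V_c$.

Let $m$ be the length of the $s$-orbit of $c$, and let $G\in\Aut(\Z\Delta_c)$ be induced by $s^m$. By \eqref{eq:kappa}, $s^m(\zeta_X)=\kappa^m\varepsilon(G)^{-1}\zeta_{GX}$. Since $\varepsilon(G)^2=1$, we obtain $s^m\eta^c=\kappa^{2m}\eta^c$. Thus
$$\sum_{j=0}^{m-1}\kappa^{-2j}s^j\eta^c$$
is an eigenvector of $s$ with eigenvalue $\kappa^2$, and it is nonzero on each component in the orbit of $c$. The eigenvalue does not depend on $c$. Summing over the orbits gives $\eta$.
\end{proof}

Fix such an $\eta$. Rescale the $s$-equivariant structure of $N_1$ so that $\eta$ becomes invariant, and let $W$ be the resulting graded $B$-bimodule. Since $F=s^{-D}$ on the vertices of $\cP$, the bimodule $W$ is free on each side on one element $u$ of degree $D$. So $ub=\theta(b)u$ for a graded automorphism $\theta$ of $B$. Form the $\Z$-graded algebra
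$$\wB=B[u^{\pm1};\theta]=\bigoplus_{n\in\Z}W^n,\qquad W^n=Bu^n .$$
We call $n$ the \emph{weight}. All Hochschild cochains below preserve degrees, and $\HH^i(\wB)_n$ denotes the cohomology of the cochains of $\wB$ that raise weights by $n$. Deforming $\wB$ over a central parameter will amount to deforming $B$ over a normal one.

\begin{lemma}\label{lem:tilde}
The class $\eta$ comes from $\HH^2(B,W)$, and it extends to a class in $\HH^2(\wB)_1$. For $n\geq2$ we have $\HH^3(\wB)_n=0$.
\end{lemma}

\begin{proof}
The $\cP$-bimodule underlying $W^n$ is $N_n$. The group generated by $s$ acts freely on the objects of $\cP$, so there is an exact sequence of Hochschild complexes
$$0\to C^\bullet(B,W^n)\to C^\bullet(\cP,N_n)\xrightarrow{\,1-s\,}C^\bullet(\cP,N_n)\to0 .$$
By Lemma~\ref{lem:HH}, $\HH^i(B,W^n)=0$ for $n\geq1$ and $i<2n$, and $\HH^2(B,W)$ is the space of invariants in $V$. In particular, it contains $\eta$.

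Next consider the exact sequence of $\wB$-bimodules
$$0\to\wB\otimes_B\wB\to\wB\otimes_B\wB\to\wB\to0,$$
whose first map sends $1\otimes1$ to $u\otimes u^{-1}-1\otimes1$. It gives an exact sequence
$$\HH^{i-1}(B,W^n)\to\HH^i(\wB)_n\to\HH^i(B,W^n)\xrightarrow{\,\theta-1\,}\HH^i(B,W^n),$$
where $\theta$ acts through conjugation by $u$. This proves the vanishing statement.

It remains to see that $\theta$ fixes $\eta$. Regard $\eta$ as a morphism $B\to W[2]$ of bimodules. Then $\eta'=\theta^{-1}\eta$ is $W^{-1}\otimes\eta\otimes W$, and so $\eta'_{FX}=F(\eta_X)$, where $F=-\otimes_BW$. Naturality of $\eta$ with respect to the morphism $\eta_X$ gives $\eta_{FX}\,\eta_X=F(\eta_X)\,\eta_X$. As $\eta_X$ is invertible in $\cT$, the classes $\eta$ and $\eta'$ agree on $\cT$. They are therefore equal, by Lemma~\ref{lem:HH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:herzog}]
Let $\mu_0$ be the multiplication of $\wB$, and let $\mu_1$ be a normalized cocycle of weight one extending $\eta$. We look for normalized $2$-cochains $\mu_n$ of weight $n$ such that
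$$a*b=\sum_{n\ge0}\mu_n(a,b)\,t^n$$
is associative, where $t$ is a central variable. By \cite{Ge}, once $\mu_1,\dots,\mu_{n-1}$ have been chosen, the obstruction to choosing $\mu_n$ lies in $\HH^3(\wB)_n$. So the $\mu_n$ exist by Lemma~\ref{lem:tilde}. The sum is finite for each $a$ and $b$, because $\mu_n$ preserves degrees and $W^j$ is zero in degrees below $jD$.

Give $t$ degree $0$ and weight $-1$. Then $(\wB[t],*)$ is graded by degree and by weight. Its weight zero part
$$A=\bigoplus_{n\geq0}W^nt^n$$
is a connected graded algebra. Put $f=ut\in A_D$.

For $n\geq1$, the elements $\mu_n(u,u^{-1})$ and $\mu_n(u^{-1},u)$ lie in the degree zero part of $W^n$, which is zero. So $u$ remains invertible for the product $*$. It follows that $f$ is regular, and that $u*A=A*u$ is the weight one part of $\wB[t]$. Hence
$$f*A=A*f=\bigoplus_{n\geq1}W^nt^n .$$
Thus $f$ is normal and $A/(f)=B$. By \cite[Lemma~8.2]{ATV}, $A$ is noetherian. It has finite Gelfand-Kirillov dimension because $B$ does.

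We show that $A$ has finite global dimension. The complex $B\otimes^{\mathbf L}_AB$ has cohomology $B$ in degree $0$ and $(f)/(f^2)\cong W$ in degree $-1$. So there is a triangle of $B$-bimodules
\begin{equation}\label{eq:triangle}
B\otimes^{\mathbf L}_AB\longrightarrow B\longrightarrow W[2].
\end{equation}
Its last map is $\pm\eta$. Indeed, let $I$ be the kernel of the multiplication $A\otimes A\to A$. Then $B\otimes^{\mathbf L}_AB$ is represented by the two-term complex $B\otimes_AI\otimes_AB\to B\otimes B$. Let $\rho:B\to A$ be the linear inclusion of $W^0$, and compare this complex with the bar resolution through $b\mapsto\rho(b)\otimes1-1\otimes\rho(b)$. Up to sign, the resulting cocycle is $\rho(b)*\rho(b')-\rho(bb')$ modulo $(f^2)$, which is $\mu_1(b,b')t$.

Let $X$ be an MCM $B$-module. Tensoring \eqref{eq:triangle} with $X$ shows that $X\otimes^{\mathbf L}_AB$ is a shift of the cone of $\eta_X$. Since $\eta_X$ is invertible in $\cT$, this complex is perfect over $B$. The minimal free resolution of $X$ over $A$ stays minimal after tensoring with $B$, so it is finite. The module $\kk$ has a finite resolution by MCM $B$-modules. Therefore $\kk$ has finite projective dimension over $A$, and $A$ has finite global dimension.

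Finally, Rees' lemma gives $\Ext^{i}_A(\kk,A(j))\cong\Ext^{i-1}_B(\kk,B(j+D))$ on both sides. So $A$ is AS-regular of dimension three.
\end{proof}

Cases (T1) and (T2) now give the full answer for algebras with zero divisors. In the table, $a\geq2$ and $n-a\geq2$, with the conventions $D_2=2A_1$ and $D_3=A_3$.

\begin{cor}
If a simple surface singularity $B$ is not a domain, then $\Delta(B)$ appears in the following table, and its column determines whether $B$ is a hypersurface.
$$\begin{array}{|c|c|l|l|}\hline
\wD&\ell&\text{hypersurface}&\text{not a hypersurface}\\ \hline
\widetilde D_n&1&2D_a,\ n=2a&D_a+D_{n-a},\ n\ne2a\\
\widetilde D_n,\ n\text{ odd}&2&2D_a,\ n=2a+1&2D_a+A_{n-2a-1},\ n>2a+1\\
\widetilde E_6&1&3A_2&A_1+A_5\\
\widetilde E_7&1&A_7&A_1+D_6,\ A_2+A_5,\ A_1+2A_3\\
\widetilde E_8&1&A_8,\ D_8,\ 2A_4&A_1+E_7,\ A_2+E_6,\ A_3+D_5,\\
&&&A_1+A_7,\ A_1+A_2+A_5\\ \hline
\end{array}$$
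\end{cor}

\begin{proof}
By Theorem~\ref{thm:domains}, $\rk E\geq2$, so $\wD$ is a tree. Delete one vertex of rank at least two in case (T1), or a symmetric pair of them in case (T2), and apply Theorem~\ref{thm:herzog}.
\end{proof}

\begin{ex}\label{ex:E7}
For $s=\tau^{-1}$, the algebra $B$ is the corner ring, at the vertex of $E$, of the preprojective algebra of $\wD$. At the branch vertices of $\widetilde E_6$ and $\widetilde E_7$ these rings are
$$\kk\langle x,y\rangle/(x^3,y^3,(x+y)^3)\qquad\text{and}\qquad\kk\langle x,y\rangle/(x^2,y^4,(x+y)^4),$$
with $x$ and $y$ of degree one \cite{EOR}. The first has diagram $3A_2$ and is a cubic hypersurface. The second has diagram $A_1+2A_3$ and is not a hypersurface.
\end{ex}

\section{Amalgamated double branched covers}\label{sec:amalgam}

We finish by showing that Herzog's theorem fails for domains in every dimension at least two.

\begin{notn}[$B_f$, $B_g$, $B(f,g)$]
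Let $R=\kk[z_1,\dots,z_r]$ be graded with generators of positive even degrees. Let $f,g\in R$ be nonzero homogeneous elements of positive degree. Consider the double branched covers $B_f=R[x]/(x^2-f)$ and $B_g=R[y]/(y^2-g)$, and their amalgamated product
$$B(f,g)=R\langle x,y\rangle/(x^2-f,\ y^2-g),$$
in which $R$ is central.
\end{notn}

\begin{prop}\label{prop:amalgam}
The algebra $B=B(f,g)$ is noetherian, finite over its center, and AS-Gorenstein of dimension $r+1$. Moreover:
\begin{enumerate}
\item[\textnormal{(1)}] if neither $f$ nor $g$ is a square, then $B$ is a domain;
\item[\textnormal{(2)}] if $B_f$ and $B_g$ have finite CM type, then so does $B$;
\item[\textnormal{(3)}] if $B_f$ and $B_g$ are singular and $\deg f\neq\deg g$, then $B$ is not a Zhang twist of a hypersurface.
\end{enumerate}
\end{prop}

\begin{proof}
The alternating words in $x$ and $y$ form an $R$-basis of $B$. Hence $B$ is free over $B_f$ and over $B_g$ on both sides. The element $w=xy+yx$ is central, and $1,x,y,xy$ span $B$ over $Z=R[w]$. Comparing Hilbert series shows that $Z$ is a polynomial ring and that these four elements are a basis.

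Taking the coefficient of $xy$ in a product defines an associative $Z$-bilinear form on $B$. Its Gram matrix has determinant $\pm1$. So $\Hom_Z(B,Z)$ is a shift of $B$ on each side. Consequently $B$ is AS-Gorenstein of dimension $r+1$, and its MCM modules are the finitely generated modules that are free over $Z$.

(1) Let $K$ be the fraction field of $R$. The element $xy-yx$ anticommutes with $x$ and has square $w^2-4fg$. So $B$ embeds in the quaternion algebra $(f,\,w^2-4fg)$ over $K(w)$. The polynomial $w^2-4fg\in K[w]$ is squarefree. At any of its irreducible factors, the residue of the quaternion algebra is the square class of $f$ in $K(\sqrt{fg})$. This class is trivial only if $f$ or $g$ is a square in $K$. So the quaternion algebra is a division algebra.

(2) Let $M$ be an MCM $B$-module. There is a Mayer-Vietoris sequence \cite{Di}
$$0\to M\otimes_RB\to(M\otimes_{B_f}B)\oplus(M\otimes_{B_g}B)\to M\to0,$$
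whose first map is $m\otimes b\mapsto(m\otimes b,-m\otimes b)$. Its exactness is seen by filtering by the length of alternating words. Since $M$ is free over $R$, the first term is a free $B$-module. As $M$ is MCM, the sequence splits.

The middle term is not finitely generated, so we approximate it. Choose $N$ such that the generators and relations of $M$ have degrees at most $N$. Choose $c$ such that every indecomposable MCM $B_f$-module $X$ has generators and relations in degrees at most $\indeg X+c$. Finally, choose $n$ such that $w^nM$ is zero in degrees at most $N+c$.

The module $M/w^nM$ is free of finite rank over $R$, so it is an MCM $B_f$-module. Decompose it into indecomposables, and let $U$ be the sum of the summands $X$ with $\indeg X\leq N$. By the choice of $n$, the inclusion of $U$ lifts to a $B_f$-linear map $U\to M$, which is bijective in degrees at most $N$. Construct an MCM $B_g$-module $U'$ in the same way. Then
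$$(U\otimes_{B_f}B)\oplus(U'\otimes_{B_g}B)\longrightarrow(M\otimes_{B_f}B)\oplus(M\otimes_{B_g}B)$$
is bijective in degrees at most $N$. So the splitting lifts through this map, and $M$ is a direct summand of the left side.

The left side is a finite sum of shifts of modules induced from the finitely many indecomposable MCM modules over $B_f$ and $B_g$. By the Krull-Schmidt theorem, $B$ has finite CM type.

(3) Let $X$ be an indecomposable non-free MCM $B_f$-module. Its minimal resolution is given by a matrix factorization of $x^2-f$, so $\Omega^2X\cong X(-\deg f)$. Inducing this resolution to $B$ keeps it exact and minimal. As $B$ is free over $B_f$, the module $M=X\otimes_{B_f}B$ is MCM. It is not free, and $\Omega^2M\cong M(-\deg f)$. Likewise there is a non-free MCM module $M'$ with $\Omega^2M'\cong M'(-\deg g)$. Now apply Lemma~\ref{lem:period}.
\end{proof}

It remains to find two simple singularities that are homogeneous of different degrees for the same weights.

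\begin{thm}\label{thm:counter}
For every $d\geq2$ there is a noetherian AS-Gorenstein domain of dimension $d$ and finite CM type, finite over its center, that is neither a hypersurface nor a Zhang twist of a hypersurface.
\end{thm}

\begin{proof}
Put $r=d-1$. If $r=1$, take $\deg z_1=2$, $f=z_1^3$ and $g=z_1^5$. If $r\geq2$, take $\deg z_i=2(r+i-1)$ and
$$f=\sum_{i=1}^rz_iz_{r+1-i},\qquad g=z_1^3+\sum_{i=2}^rz_iz_{r+2-i}.$$
These are homogeneous of degrees $6r-2$ and $6r$.

In all cases neither $f$ nor $g$ is a square. The singularities $B_f$ and $B_g$ are simple, of types $A_2$ and $A_4$ when $r=1$, and of types $A_1$ and $A_2$ when $r\geq2$. Their completions have finite CM type by \cite{Kn}, and so the graded algebras do by \cite{AR}. By Proposition~\ref{prop:amalgam}, $B(f,g)$ has all the required properties.
\end{proof}

\end{document}
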